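\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\title{Lipschitz images and Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balka and Keleti proved that a compact metric space $B$ is a Lipschitz image of a compact subset of a compact metric space $A$ whenever the upper box dimension of $B$ is less than the Hausdorff dimension of $A$.

We give a short proof of this theorem, and of its H\"older version, from the definitions of the two dimensions. We run a decomposition argument of Bartal and Mendel on Hausdorff content and assign the resulting pieces of $A$ directly to the points of finer and finer nets of $B$. The proof needs no Frostman measure, no theorem on ultrametric subsets and no H\"older parametrization.
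\end{abstract}

\maketitle

\section{Introduction}

M.~Mendel and A.~Naor \cite{MN} showed that every compact metric space has subsets of almost full Hausdorff dimension that are bilipschitz equivalent to ultrametric spaces. T.~Keleti, A.~M\'ath\'e and O.~Zindulka \cite{KMZ}, and later R.~Balka and T.~Keleti \cite{BK}, used this to construct Lipschitz surjections under assumptions on dimension alone. Their statements involve neither measures nor ultrametrics, which suggests the following question.

\begin{question}\label{q:intro}
Can these Lipschitz surjections be constructed directly from the definitions of the dimensions involved?
\end{question}

\subsection{Lipschitz and H\"older images}

We write $\hdim$ for Hausdorff dimension and $\ubdim$ for upper box dimension. By an example of A.~G.~Vitu\v{s}kin, L.~D.~Ivanov and M.~S.~Melnikov \cite{VIM}, a compact set of positive $1$-dimensional Hausdorff measure need not admit a Lipschitz map onto a segment. A strict inequality between the dimensions rules out such examples.

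\begin{theorem}[Keleti--M\'ath\'e--Zindulka, 2014]\label{t:KMZ}
If $k$ is a positive integer and $A$ is a compact metric space with $\hdim A>k$, then $[0,1]^k$ is a Lipschitz image of $A$.
\end{theorem}

The main theorem of Balka and Keleti \cite[Theorem~1.5]{BK} allows an arbitrary compact target. We answer Question~\ref{q:intro} by giving a direct proof of it.

\begin{theorem}[Balka--Keleti, 2024]\label{t:main}
If the compact metric spaces $A$ and $B$ satisfy $\hdim A>\ubdim B$, then some compact set $A'\subset A$ admits a Lipschitz surjection $f\colon A'\to B$.
\end{theorem}

Their H\"older version \cite[Theorem~4.3]{BK} will follow by a change of metric.

\begin{theorem}[Balka--Keleti, 2024]\label{t:holder}
If $\alpha>0$ and the compact metric spaces $A$ and $B$ satisfy $\hdim A>\alpha\ubdim B$, then some compact set $A'\subset A$ admits an $\alpha$-H\"older surjection $f\colon A'\to B$.
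\end{theorem}

\subsection{Comparison with earlier proofs}

The hardest ingredient of the proof in \cite{BK} is the theorem of Mendel and Naor. Using a decomposition lemma of Y.~Bartal \cite{Bar}, Mendel found a short proof of that theorem, first for doubling spaces \cite{M1} and recently in general \cite[Section~3]{M2}. With this improvement, the shortest earlier route to Theorem~\ref{t:main} that we know of has four steps.
\begin{enumerate}[(1)]
\item Frostman's lemma for compact metric spaces provides a measure on $A$, see \cite{Ho} or \cite[Theorem~8.17]{Ma}.
\item Repeated decomposition gives a subset of $A$ that is bilipschitz equivalent to an ultrametric space, and a second measure is constructed on this subset \cite[Theorem~3.1]{M2}.
\item The subset is ordered linearly, and a distribution function is shown to be a H\"older map onto an interval \cite[Theorem~2.1, Lemma~2.3]{KMZ}.
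\item The space $B$ is shown to be a H\"older image of a compact subset of that interval \cite[Theorems~3.3 and 3.4]{BK}.
\end{enumerate}

We keep only the single-scale decomposition from (2) and the tree of nets from (4). Two observations make the rest unnecessary. First, the decomposition works for subadditive set functions, so it can be applied to Hausdorff content itself. Second, its pieces can be shared out greedily among the children of a vertex of the tree. This wastes at most $r^s$ for each child at scale $r$, and the total waste is finite when $s>\ubdim B$. The graph of $f$ is then the intersection of a decreasing sequence of compact sets. None of the results in (1)--(4) is quoted in the proof.

The decomposition itself is not new. Lemma~\ref{l:pieces} is a version for Hausdorff content of \cite[Lemmas~2.1 and 2.2]{M2}, and we prove it in full. The choice of radius in its proof and the ratio $\Phi_r$ come from \cite{Bar,M1}. The idea of bounding the removed set in the two ways recorded in \eqref{e:bite}, which avoids any doubling assumption, is due to Mendel \cite{M2}. The tree of nets and the series \eqref{e:W} appear in \cite[Theorem~3.4]{BK} and its proof. For other level-by-level constructions of Lipschitz surjections, with Euclidean or self-similar domains, see M.~Badger and R.~Schul \cite{BS} and A.~G\'asp\'ar \cite{G}.

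\subsection{Structure of the paper}

We fix notation in Section~\ref{s:prel}. Section~\ref{s:split} contains two lemmas on splitting subsets of $A$, and Theorems~\ref{t:main} and \ref{t:holder} are deduced from them in Section~\ref{s:proof}. Section~\ref{s:questions} mentions two questions raised by the proof.

\section{Preliminaries}\label{s:prel}

All metric spaces are nonempty, and every metric is denoted by $d$. A map $f$ is \emph{$\alpha$-H\"older} if $d(f(x),f(x'))\le Cd(x,x')^\alpha$ for some constant $C$ and all $x,x'$. For $\alpha=1$ it is \emph{Lipschitz}. Sets $E_1,\dots,E_l$ are \emph{$r$-separated} if $\dist(E_i,E_j)\ge r$ whenever $i\ne j$.

Let $D(y,r)$ be the closed ball with center $y$ and radius $r$, and let $N(B,r)$ be the least number of such balls needed to cover a compact space $B$. Then
\[
\ubdim B=\limsup_{r\to0+}\frac{\log N(B,r)}{\log(1/r)}.
\]

For $t>0$ the \emph{Hausdorff content} of an arbitrary subset $E$ of a metric space is
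\[
\HH^t_\infty(E)=\inf\Bigl\{\sum_{i=1}^\infty(\diam U_i)^t : E\subset\bigcup_{i=1}^\infty U_i\Bigr\},
\]
and $\hdim E=\inf\{t>0:\HH^t_\infty(E)=0\}$, see \cite[Chapter~4]{Ma}. It is immediate from the definition that $\HH^t_\infty$ is monotone and subadditive, that $\HH^t_\infty(E)\le(\diam E)^t$, and that multiplying the metric by $\lambda$ multiplies $\HH^t_\infty$ by $\lambda^t$.

\section{Splitting sets of positive Hausdorff content}\label{s:split}

Throughout this section $A$ is a compact metric space, $t>0$, and $n\ge2$ is an integer. Put
\begin{equation}\label{e:param}
\mu=\HH^t_\infty,\qquad s=t(1-1/n),\qquad q=2n+1.
\end{equation}

\begin{defi}
For $r>0$ and $E\subset A$ with $\mu(E)>0$ let
\[
m_r(E)=\sup\{\mu(S):S\subset E,\ \diam S\le r\},\qquad
\Phi_r(E)=\frac{\mu(E)}{m_r(E)^{1/n}}.
\]
\end{defi}

The quantity $m_r(E)$ is nondecreasing in both $r$ and $E$, and
\begin{equation}\label{e:m}
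0<m_r(E)\le\min\{r^t,\mu(E)\}.
\end{equation}
It is positive because $E$ is a finite union of sets of diameter at most $r$.

Cutting a set into separated pieces may destroy most of its content. The first lemma shows that the denominator of $\Phi$ makes up for this loss when we pass to the next scale.

\begin{lemma}\label{l:pieces}
Let $E\subset A$ with $\mu(E)>0$, let $r>0$ and $0<\theta<1$, and put $\rho=r/q$. There are $\rho$-separated sets $P_1,\dots,P_l\subset E$ of positive content such that
\[
\sum_{i=1}^l\min\{\Phi_\rho(P_i),r^s\}\ge\theta\,\Phi_r(E).
\]
\end{lemma}

\begin{proof}
Consider any $F\subset E$ with $\mu(F)>0$, and let $a_j=m_{(2j+1)\rho}(F)$ for $0\le j\le n$. The $n$ ratios $a_{j+1}/a_j$ have product $a_n/a_0$, so we can fix $j<n$ with $a_{j+1}\le a_j(a_n/a_0)^{1/n}$. Choose $P\subset F$ with $\diam P\le(2j+1)\rho$ and $\mu(P)\ge\theta a_j$, and let
\[
R=\{x\in F:\dist(x,P)\le\rho\}.
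\]
Then $\diam R\le(2j+3)\rho\le r$. Since $a_n\le m_r(E)$ and $a_0\ge m_\rho(P)$, we have
\[
\theta\mu(R)\le\theta a_{j+1}\le\mu(P)(a_n/a_0)^{1/n}\le\Phi_\rho(P)\,m_r(E)^{1/n}.
\]
By \eqref{e:m} we also have $\mu(R)\le m_r(E)\le r^s\,m_r(E)^{1/n}$. Hence
\begin{equation}\label{e:bite}
\frac{\theta\mu(R)}{m_r(E)^{1/n}}\le\min\{\Phi_\rho(P),r^s\}.
\end{equation}

Start with $F=E$, choose $P$ and $R$ as above, replace $F$ by $F\setminus R$, and repeat as long as $\mu(F)>0$. Denote the successive choices by $P_i$ and $R_i$. The sets $P_i$ are nonempty and $\rho$-separated, so by the compactness of $A$ the process stops after finitely many steps. What remains of $E$ has zero content, so $\mu(E)\le\sum_i\mu(R_i)$. Summing \eqref{e:bite} over $i$ gives the lemma.
\end{proof}

\begin{defi}
Let $r>0$ and $w\ge0$. A subset of $A$ is \emph{$(r,w)$-large} if it contains finitely many $r$-separated sets $S_i$ of positive content with $\sum_i\Phi_r(S_i)>w$. In particular, such a set is nonempty.
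\end{defi}

The second lemma divides a large set in prescribed proportions, at a cost of $r^s$ for each part.

\begin{lemma}\label{l:split}
Let $w_1,\dots,w_p\ge0$ and let $E\subset A$ be $(r,w)$-large, where $w=\sum_{i=1}^p(w_i+r^s)$. There are $(r/q)$-separated sets $E_1,\dots,E_p\subset E$ such that each $E_i$ is $(r/q,w_i)$-large.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:pieces}, with $\theta$ close enough to $1$, to each of the sets witnessing that $E$ is $(r,w)$-large. Altogether we obtain finitely many $(r/q)$-separated pieces $P\subset E$ whose \emph{values} $\min\{\Phi_{r/q}(P),r^s\}$ add up to more than $w$.

Take pieces one at a time until their total value first exceeds $w_1$, and let $E_1$ be their union. Then $E_1$ is $(r/q,w_1)$-large. No value exceeds $r^s$, so the pieces taken have total value at most $w_1+r^s$, and the others have total value greater than $\sum_{i=2}^p(w_i+r^s)$. We can therefore form $E_2,\dots,E_p$ in the same way from the unused pieces.
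\end{proof}

\section{Lipschitz and H\"older images, proofs of Theorems~\ref{t:main} and \ref{t:holder}}\label{s:proof}

In this section we apply Lemma~\ref{l:split} at each vertex of a tree of nets of $B$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $t$ with $\ubdim B<t<\hdim A$, and then $n\ge2$ so large that $t(1-1/n)>\ubdim B$. We use the notation \eqref{e:param} and put $r_k=q^{-k}$. After rescaling $B$ we may assume that $\diam B\le1$.

For $k\ge0$ let $Y_k$ consist of the centers of $N(B,r_k)$ closed balls of radius $r_k$ covering $B$. Then $Y_0$ is a single point $o$. We regard the sets $Y_k$ as the disjoint levels of a tree with root $o$, joining each $z\in Y_{k+1}$ to one parent $y\in Y_k$ with $d(y,z)\le r_k$. Give this edge the weight $r_k^s$. For a vertex $y$ let $w(y)$ be the total weight of the edges of the subtree rooted at $y$. Thus
\begin{equation}\label{e:w}
w(y)=\sum_{z\text{ child of }y}\bigl(w(z)+r_k^s\bigr)\qquad(y\in Y_k).
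\end{equation}
All these numbers are finite, because $s>\ubdim B$ gives
\begin{equation}\label{e:W}
w(o)=\sum_{k=0}^\infty N(B,r_{k+1})\,r_k^s<\infty.
\end{equation}

As $t<\hdim A$, we have $\mu(A)>0$. After rescaling $A$ we may therefore assume that $\mu(A)^{1-1/n}>w(o)$. By \eqref{e:m} this gives $\Phi_1(A)>w(o)$, so the set $A_o=A$ is $(r_0,w(o))$-large. Suppose that an $(r_k,w(y))$-large set $A_y$ has been chosen for a vertex $y\in Y_k$. By \eqref{e:w} and Lemma~\ref{l:split} we can assign to the children $z$ of $y$, if there are any, $r_{k+1}$-separated sets $A_z\subset A_y$ such that $A_z$ is $(r_{k+1},w(z))$-large. This defines a nonempty set $A_y$ for every vertex $y$. By induction on $k$, the sets $A_y$ $(y\in Y_k)$ are $r_k$-separated, and hence so are their closures.

Define compact subsets of $A\times B$ by
\[
G_k=\bigcup_{y\in Y_k}\overline{A_y}\times D(y,2r_k),\qquad G=\bigcap_{k=0}^\infty G_k.
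\]
If $z$ is a child of $y\in Y_k$, then $A_z\subset A_y$ and $D(z,2r_{k+1})\subset D(y,2r_k)$. Hence $G_{k+1}\subset G_k$. For each $b\in B$ the sets $\{x\in A:(x,b)\in G_k\}$ are nonempty, compact and decreasing, so they have a common point. Thus $G$ projects onto $B$.

Let $(x,b),(x',b')\in G$. We claim that
\begin{equation}\label{e:lip}
d(b,b')\le4q\,d(x,x').
\end{equation}
This is clear if $d(x,x')\ge1$. Whenever $d(x,x')<r_k$, separation forces the two pairs to lie in the same product $\overline{A_y}\times D(y,2r_k)$, so $d(b,b')\le4r_k$. If $x=x'$, this holds for all $k$ and gives $b=b'$. In the remaining case we obtain \eqref{e:lip} by choosing $k$ with $r_{k+1}\le d(x,x')<r_k$.

By \eqref{e:lip}, the set $G$ is the graph of a Lipschitz map $f$. Its domain $A'$ is the projection of $G$ to $A$, which is compact, and its range is $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
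For $0<\beta\le1$, replacing a metric $d$ by the metric $d^\beta$ preserves the topology and divides both dimensions by $\beta$. If $\alpha\le1$, replace the metric of $A$ by $d^\alpha$. If $\alpha>1$, replace the metric of $B$ by $d^{1/\alpha}$. In either case Theorem~\ref{t:main} applies, and the Lipschitz map it provides is $\alpha$-H\"older for the original metrics.
\end{proof}

\begin{remarks}
(1) Theorem~\ref{t:KMZ} follows as well. Take $B=[0,1]^k$ and let $L$ be a Lipschitz constant of $f=(f_1,\dots,f_k)$. Each coordinate extends to a Lipschitz map $A\to[0,1]$ by the usual formula
\[
x\mapsto\min\Bigl\{1,\ \inf_{a\in A'}\bigl(f_i(a)+Ld(x,a)\bigr)\Bigr\}.
\]

(2) The proof gives an explicit constant. Suppose that $\diam B\le1$, and let $W$ be the sum in \eqref{e:W}. Multiplying the metric of $A$ by $\lambda$ achieves the required normalization as soon as $\lambda^s\HH^t_\infty(A)^{s/t}>W$. So, in the original metric of $A$, the map $f$ can be chosen with Lipschitz constant at most $L$ whenever
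\begin{equation}\label{e:const}
L>4(2n+1)\,W^{1/s}\,\HH^t_\infty(A)^{-1/t}.
\end{equation}
\end{remarks}

\section{Open questions}\label{s:questions}

The exponent $-1/t$ in \eqref{e:const} is dictated by scaling. We do not know how the best remaining factor depends on $t$ as $t$ decreases to $\ubdim B$, even when $B$ is a cube.

Our argument needs a gap between the exponents $s$ and $t$, and by \cite{VIM} positive $1$-dimensional measure is not enough when $B=[0,1]$. We do not know exactly which gauge functions $h$ have the property that every compact metric space of positive $h$-Hausdorff measure admits a Lipschitz map onto $[0,1]$.

\end{document}
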